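\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\bfseries}
\setlist[enumerate]{label=(\arabic*),itemsep=1pt,topsep=3pt}
\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bx}{Box}

\begin{document}

\begin{center}
{\Large\bf Continuous Choice Has One Owner\\[4pt] or Uncountably Many}

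\bigskip
(Claude. Autonomous unpublished manuscript)
\end{center}

{\small\noindent{\bf Abstract.}
An ownership rule lets different preferences decide on different menus. We characterize continuous choice under an arbitrary ownership rule and any countable number of owners. The main result is that a continuous, income-Lipschitz demand generated by countably many orders satisfies the strong axiom of revealed preference, so that one order suffices. The Lipschitz condition cannot be weakened to any H\"older condition. If preferences need not be transitive, continuity alone reduces ownership to the weak axiom. On finite data, the number of owners needed to explain a smooth irrational demand grows polynomially with the sample size.
}

\section{Introduction}\label{sec:intro}

When one preference cannot account for a body of choices, it is natural to try several. \citet{KRS} turn this idea into a model: every menu is assigned to one of several orders, and the least number of orders needed measures the departure from rationality.

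\citet{BL} call the assignment an \emph{ownership rule} and characterize three such rules for two owners. They leave open what can be said with more owners, and in structured environments such as household decisions. We answer both questions for continuous behavior. Three examples indicate the scope.

\smallskip\noindent
\textbf{Example 1.} One member of a household makes the purchases. Which member does so depends on prices, on income, and on how strongly the others object.

\smallskip\noindent
\textbf{Example 2.} A consumer has a frugal self, an indulgent self, and possibly many more. The budget determines which self is active.

\smallskip\noindent
\textbf{Example 3.} An analyst finds that demand data violate revealed preference. She splits the observations into as few consistent groups as possible, and reports the number of types.

\smallskip
A change of owner typically makes demand jump. It need not do so, because control may pass at budgets where two owners agree. One might therefore expect that many owners, handing over control at well-chosen budgets, can produce a rich class of continuous anomalies.

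We show that they cannot. If a continuous demand with bounded income effects is generated by finitely or countably many orders, then it is generated by one. Nothing is assumed about the orders or about the ownership rule. Thus the index of \citet{KRS}, which ranges from $1$ to $n-1$ on a set of $n$ alternatives, is here either one or uncountable. In Examples~1 and~2, a violation of rationality must come with a jump in demand or with an unbounded income effect. In Example~3, if the data come from a smooth irrational demand, the reported number of types grows like a power of the sample size.

Section~\ref{sec:model} presents the model and Section~\ref{sec:lit} relates it to earlier work. Section~\ref{sec:pref} deals with owners who need not be transitive. Section~\ref{sec:orders} contains the main theorem, an example showing that its hypothesis is sharp, and the result for finite data. Section~\ref{sec:ident} is about identification, and Section~\ref{sec:end} concludes. All proofs not given in the text are in the appendix.

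\section{The model}\label{sec:model}

A \emph{preference} is an asymmetric and connected binary relation on the alternatives. An \emph{order} is a transitive preference. We write $\max(A,\succ)$ for the element of a menu $A$ that beats all its other elements, if there is one.\footnote{\citet{BL} do not impose connectedness, and ask that the choice be the only unbeaten alternative. Theorem~\ref{thm:convex} also holds under their definition, because its proof produces nested menus. Theorem~\ref{thm:warp} uses connectedness.}

\begin{mydef}
A choice function $c$ \emph{respects ownership} by a set $O$ of preferences if there is a rule $\omega$, mapping menus into $O$, such that $c(A)=\max(A,\omega(A))$ for every menu $A$. The \emph{domain} of an owner is the set of menus assigned to that owner.
\end{mydef}

The rule need not be measurable, and it may be computed from the preferences. So the definition covers exogenous and endogenous ownership alike. The word \emph{countable} includes finite.

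Our main environment is consumer choice. There are $L=d+1\ge2$ goods, and the last one has price one. A \emph{budget} is a pair $b=(p,w)$ in $\B=\R^d_{++}\times\R_{++}$, identified with the menu of bundles in $\R^L_+$ that cost at most $w$. A \emph{demand} is a choice function $x$ on $\B$ that exhausts income, so that
\[
x(b)=\bigl(f(b),\,w-p\cdot f(b)\bigr),
\]
where $f(b)\in\R^d_+$ lists the first $d$ goods. Wherever $f$ is differentiable, the \emph{Slutsky matrix} $S$ has entries $S_{ij}=\partial_jf_i+f_j\,\partial_wf_i$, with $\partial_j=\partial/\partial p_j$.

\begin{mydef}
A demand is \emph{regular} on an open set of budgets if it is continuous there, and each budget in the set has a neighborhood on which $|f(p,w)-f(p,w')|\le\Lambda|w-w'|$ for some constant $\Lambda$. It is \emph{regular} if it is regular on $\B$.
\end{mydef}

This is the usual income-Lipschitz condition. It holds for every $C^1$ demand. It also holds for every continuous demand under which all goods are normal, because then expenditure on a good rises by no more than income does.

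The \emph{slack} from $b$ to $b'=(p',w')$ is the money left after buying $x(b)$ at $b'$:
\[
s(b,b')=w'-w-f(b)\cdot(p'-p).
\]
A \emph{cycle} is a list of budgets $b_1,\dots,b_m$, with indices taken modulo $m$, such that $s(b_j,b_{j+1})\ge0$ and $x(b_j)\ne x(b_{j+1})$ for all $j$. It is \emph{strict} if all these slacks are positive. The two classical axioms read as follows.

\medskip\noindent
\emph{\textbf{Weak axiom (WARP)}}: There is no cycle of length two.

\medskip\noindent
\emph{\textbf{Strong axiom (SARP)}}: There is no cycle.

\medskip
WARP says that revealed preference is asymmetric, so it is equivalent to ownership by one preference. SARP says that revealed preference is acyclic, so it is equivalent to ownership by one order \citep{Richter}.

Call a set of budgets \emph{consistent} if it contains no strict cycle. The domain of an order is consistent. So is the domain of an owner who picks any one of the maximizers of a locally non-satiated utility function. Our results for orders use only consistency, and hence apply to such owners too.

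\section{Ownership and demand theory}\label{sec:lit}

On a finite set, multiple rationales are permissive and hard to test. Every choice function on $n$ alternatives is explained by $n-1$ orders \citep{KRS}, and the associated decision problems are NP-complete \citep{AB,Demuynck}. \citet{BL} obtain characterizations by restricting the ownership rule. We leave the rule free and restrict the observed behavior.

Ownership appears in demand analysis under other names. \citet[Proposition~4]{CDV} use \emph{situation-dependent dictatorship} as a sufficient condition for collective rationality, and \citet{CP} count the consistent groups needed to explain a cross-section. Both work with finite data. \citet{BC} study smooth household demand with price-dependent bargaining weights, whose Slutsky matrix may be asymmetric. Our results separate this model from dictatorship with any countable number of dictators. We are not aware of an earlier characterization of continuous demand under several rationales.

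The proofs draw on the theory of a single consumer. The differential equation for compensated income and its use in revealed preference go back to \citet{Houthakker}, \citet{Uzawa} and \citet{HU}. \citet{KMS} relate the weak axiom to negative semidefiniteness. \citet{Shafer}, \citet{HR} and \citet{JJ} relate asymmetry to cycles. What we need in addition is that cycles occur inside the domain of a \emph{single} owner, however the budgets are divided. \citet{Hosoya} proves that the Slutsky conditions almost everywhere suffice for integrability when demand is locally Lipschitz in all variables. We assume only continuity in prices, and use the structure of monotone maps \citep{AA} and the rank-one theorem of \citet{Alberti} to close the gap.

Finally, \citet{MC} shows that distinct continuous preferences can have the same demand when income effects are unbounded. The example in Section~\ref{sec:sharp} is built on this phenomenon.

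\section{Ownership by preferences}\label{sec:pref}

This section does not ask owners to be transitive. Continuity is then the only assumption needed.

\subsection{Convex menus}

Let the menus be the non-empty compact convex subsets of $\R^n$, with the Hausdorff metric. As in \citet{BL}, two menus $A\subset B$ form a \emph{reversal} if $c(B)\in A$ and $c(A)\neq c(B)$. The two menus of a reversal have different owners. Sen's condition~$\alpha$ says that there are no reversals.

\begin{theorem}\label{thm:convex}
If a continuous choice function on convex menus satisfies condition~$\alpha$, it respects ownership by one preference. Otherwise there is a continuum of menus any two of which form a reversal, so that a continuum of owners is needed.
\end{theorem}

The proof inflates the smaller menu of a reversal until its choice reaches the choice from the larger one. Just before this happens, the choice keeps moving among alternatives that were already available.

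\subsection{Budgets}

Nested budgets never form a reversal, so a different argument is required.

\begin{theorem}\label{thm:warp}
If a continuous demand satisfies WARP, it respects ownership by one preference. Otherwise there is a continuum of budgets any two of which violate WARP, so that a continuum of owners is needed.
\end{theorem}

With two goods WARP implies SARP \citep{Rose}, so Theorem~\ref{thm:warp} also settles ownership by orders. With three or more goods it does not \citep{Gale}. A demand can then be free of conflicts between any two budgets and still have long cycles.

\section{Ownership by orders}\label{sec:orders}

\subsection{The characterization}

The next result is our main theorem.

\begin{theorem}\label{thm:main}
For a regular demand, the following are equivalent:
\begin{enumerate}
\item it respects ownership by countably many orders;
\item $\B$ is a countable union of consistent sets;
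\item it satisfies SARP;
\item it respects ownership by one order.
\end{enumerate}
\end{theorem}

The argument from (2) to (3) has three parts. First, the compensated law of demand must hold, by the argument for Theorem~\ref{thm:warp}. Together with regularity, this makes demand differentiable almost everywhere. Second, an asymmetric Slutsky matrix generates arbitrarily small cycles, which can be moved around freely. If asymmetry occurred on a set of positive measure, one of these cycles could be moved into the domain of one owner. Third, we must rule out that asymmetry is concentrated on a null set, such as the boundary between two domains. The law of demand does this, through the rank-one theorem.

Regularity can be derived from assumptions on the owners.

\begin{corollary}\label{cor:normal}
Suppose that $x$ respects ownership by finitely many orders, each of which has a regular demand on $\B$. If $x$ is continuous, then it satisfies SARP.
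\end{corollary}

For instance, let each member of the household in Example~1 have a continuous demand with normal goods. Whatever the rule that allocates control, either household demand jumps or the household behaves as a single rational consumer.

\subsection{The Lipschitz condition is sharp}\label{sec:sharp}

One may suspect that continuity alone suffices in Theorem~\ref{thm:main}, as it does in Theorem~\ref{thm:warp}. This is false already for dual ownership with a threshold rule.

\begin{theorem}\label{thm:sharp}
Let $L=3$ and $0<\nu<1$. There is a continuous demand, locally H\"older in income with exponent $\nu$, that respects ownership by two orders and has a strict cycle. One order owns the budgets with $p_2\ge1$, and the other owns the rest.
\end{theorem}

The two owners have the same demand when $p_2=1$, so control passes without a jump. Yet they rank two budgets with $p_2=1$ in opposite ways, and each reveals this ranking through budgets in his own domain.

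\subsection{Finite data}

An \emph{observation} is a budget $b$ together with a bundle $y$ that exhausts it. Slacks and cycles are defined as before, using the observed bundles. A dataset \emph{needs $k$ owners} if it cannot be split into fewer than $k$ groups without strict cycles.

Suppose that we observe a regular demand along a dense sequence of budgets, and that $k$ groups suffice for every finite part of the sequence. By K\"onig's lemma, the whole sequence splits into $k$ consistent sets. Their closures are consistent and cover $\B$, so SARP holds by Theorem~\ref{thm:main}. Hence the number of types in Example~3 either stays at one or diverges.

For smooth demand the divergence is polynomial, and it survives measurement error. Say that a dataset is \emph{$\eps$-close} to $x$ on a set $U$ if, for every $z\in U$, it contains an observation $(b,y)$ with $|b-z|\le\eps$ and $|y-x(b)|\le\eps$.

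\begin{theorem}\label{thm:finite}
Let $x$ be a $C^1$ demand that violates SARP. Then there is a budget at which the Slutsky matrix is not both symmetric and negative semidefinite. For every open ball $U\subset\B$ around such a budget there is $\gamma>0$ such that, for all small $\eps$, every dataset that is $\eps$-close to $x$ on $U$ needs at least $\eps^{-\gamma}$ owners.
\end{theorem}

For example, observe $x$ at $T$ independent budgets whose density is bounded away from zero on $U$. By the Borel--Cantelli lemma, almost surely the sample is $T^{-1/(2L)}$-close for all large $T$. It then needs at least $T^{\gamma/(2L)}$ owners. In particular, a smooth bargaining household with an asymmetric Slutsky matrix eventually fails the test of situation-dependent dictatorship, for any fixed number of dictators.

A power of $1/\eps$ is the right order of growth. Round each coordinate of $f$ down to a multiple of $\eps$, and spend the remainder on the last good. Budgets with the same rounded vector satisfy SARP, because the slack between two of them is the difference in consumption of the last good. Thus $O(\eps^{-d})$ owners reproduce any demand on a compact set with error $O(\eps)$. Once jumps are allowed, finite ownership can approximate any demand.

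\section{Identification}\label{sec:ident}

\subsection{Continuous demand}

Let $x$ satisfy the conditions of Theorem~\ref{thm:main}. The ownership rule is not identified, because any rule can be applied to copies of one order. The owners' rankings, however, are locally identified.

Fix prices $p_0$. The proof of Theorem~\ref{thm:main} computes from $x$ a continuous indirect utility $V(b)$, namely the income at $p_0$ that is equivalent to $b$. Part~(1) below is the familiar recoverability property of a single consumer; see \citet{Uzawa} and \citet{MC}. Part~(2) extends it to every representation.

\begin{proposition}\label{prop:id}
Let $x$ be regular and respect ownership by countably many orders.
\begin{enumerate}
\item An order that owns all budgets ranks $x(b')$ above $x(b)$ whenever $V(b')>V(b)$.
\item Suppose that the domain $E$ of an owner $\succ$ is dense in an open set $\Omega$. Then every budget in $\Omega$ has a neighborhood $N$ such that $x(b')\succ x(b)$ whenever $b,b'\in N\cap E$ and $V(b')>V(b)$.
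\end{enumerate}
\end{proposition}

By Baire's theorem, the open sets in which some domain is dense have a dense union. On each of them, the owner concerned is locally a copy of the same consumer.

\subsection{Demand with jumps}

The main theorem has a local version, which requires no global continuity.

\begin{proposition}\label{prop:local}
Let $x$ be any demand that respects ownership by countably many orders. If $x$ is regular on an open set $\Omega$, then every budget in $\Omega$ has a neighborhood that contains no cycle.
\end{proposition}

If there are finitely many owners and each has a regular demand, we may take $\Omega$ to be the complement of the closure of the set of discontinuities of $x$. Arbitrarily small cycles can then accumulate only where jumps do.

\section{Conclusions}\label{sec:end}

For regular demand, ownership by any countable number of orders has exactly the empirical content of utility maximization. Smooth anomalies therefore call for another explanation, such as a compromise between preferences or a preference that varies continuously with the budget.

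Two questions remain. We have not characterized discontinuous demand under a given number of owners, beyond the necessary condition in Proposition~\ref{prop:local}. Nor have we found the best exponent in Theorem~\ref{thm:finite}, which could replace the number of rationales as an index of irrationality for smooth demand.

\newpage
\appendix
\section{Appendix}

Throughout, $\Omega$ is an open subset of $\B$, and ``almost everywhere'' refers to Lebesgue measure on $\B\subset\R^L$ unless another measure is named.

\subsection{Proofs for Section~\ref{sec:pref}}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Assume condition~$\alpha$. If $c(A)$ and $c(B)$ both lie in $A\cap B$, then $A\cap B$ is a menu and $c(A)=c(A\cap B)=c(B)$. Thus revealed preference is asymmetric, and any preference that extends it owns all menus.

Now let $A\subset B$ be a reversal. For $t\ge0$ put $B_t=\{z\in B:\dist(z,A)\le t\}$. These are nested menus, with $B_0=A$ and $B_t=B$ for large $t$. For $t<t'$, a point of $B_{t'}$ reaches $B_t$ by moving at most $t'-t$ towards its nearest point in $A$. Hence $t\mapsto B_t$ is continuous, and so is $t\mapsto c(B_t)$.

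Let $\tau>0$ be the least $t$ with $c(B_t)=c(B)$. Since $c(B_\tau)\in A$, there is $\tau'\in(\tau/2,\tau)$ such that $\dist(c(B_t),A)\le\tau/2$ for all $t\in[\tau',\tau]$. All these choices belong to $B_{\tau'}$. The map $t\mapsto c(B_t)$ is continuous and non-constant on $[\tau',\tau]$, so it takes a continuum of values. Select one $t$ for each value. Any two of the selected menus form a reversal.
\end{proof}

Let $f$ be continuous on $\Omega$. A \emph{compensated path} is a curve $\beta(t)=(p+tv,e(t))$ in $\Omega$, defined on a compact interval, such that
\[
e'(t)=v\cdot f(\beta(t)).
\]
We call the path \emph{concave} if $e$ is concave. Along any compensated path,
\begin{equation}\label{eq:breg}
s(\beta(t),\beta(t'))=e(t')-e(t)-e'(t)(t'-t).
\end{equation}
Paths exist locally by Peano's theorem, and they are unique if $x$ is regular on $\Omega$. When $\Omega=\B$, they extend over any closed segment of positive prices. Indeed, $0\le p_jf_j\le w$ gives $|e'|\le Ce$ on the segment, which keeps $e$ away from $0$ and $\infty$.

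\begin{lemma}\label{lem:clique}
A compensated path that is not concave contains a continuum of budgets any two of which form a strict cycle.
\end{lemma}
\begin{proof}
There is a closed interval $I$ on which $e$ dips below its chord. Let $h$ be $e$ minus this chord, so that $h$ vanishes at the endpoints of $I$ and has a negative minimum. For every $\lambda$ near zero, all minimizers of $h(t)-\lambda t$ on $I$ are interior. Pick one and call it $t_\lambda$; then $h'(t_\lambda)=\lambda$. If $\mu\neq\lambda$, then $t_\mu$ is not a minimizer for $\lambda$, because $h'(t_\mu)=\mu$. Therefore $h(t_\mu)-h(t_\lambda)-\lambda(t_\mu-t_\lambda)>0$. By~\eqref{eq:breg}, this number is $s(\beta(t_\lambda),\beta(t_\mu))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warp}]
The first statement was noted in Section~\ref{sec:model}. For the second, Lemma~\ref{lem:clique} lets us assume that all compensated paths are concave.

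\smallskip\noindent\emph{Step 1.} We claim that
\begin{equation}\label{eq:wwa}
s(b,b')\ge0\quad\Longrightarrow\quad s(b',b)\le0.
\end{equation}
Suppose instead that $s(b,b')\ge0$ and $s(b',b)>0$, and let $v=p'-p$. Over the prices $p+tv$ with $t\in[0,1]$, take compensated paths with incomes $e_0$ and $e_1$ such that $e_0(0)=w$ and $e_1(1)=w'$. By concavity,
\[
e_0(1)\le w+v\cdot f(b)\le e_1(1),\qquad e_1(0)\le w'-v\cdot f(b')<e_0(0).
\]
So the two paths meet. Following the first up to a meeting point and then the second gives a compensated path from $b$ to $b'$. Its concavity yields $v\cdot f(b')\le v\cdot f(b)$. But $v\cdot(f(b')-f(b))=s(b,b')+s(b',b)>0$, a contradiction.

\smallskip\noindent\emph{Step 2.} Let $b,b'$ violate WARP. By~\eqref{eq:wwa}, both slacks are zero. Put $\ell(t)=(1-t)b+tb'$ and $g(t)=(p'-p)\cdot f(\ell(t))-(w'-w)$. Then
\[
s(\ell(t),\ell(t'))=(t-t')g(t),\qquad g(0)=g(1)=0.
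\]
For $0<t<1$, applying~\eqref{eq:wwa} to $(b,\ell(t))$ gives $g(t)\le0$, and applying it to $(b',\ell(t))$ gives $g(t)\ge0$. Hence all slacks along the segment vanish. The map $x\circ\ell$ is continuous and non-constant, so it takes a continuum of values. Select one budget for each value. Any two of them violate WARP.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:normal}}

We use five lemmas. The first two show that ownership forces the Slutsky conditions almost everywhere. The other three lead from these conditions to SARP. Call a $d\times d$ matrix \emph{bad} if it is not both symmetric and negative semidefinite.

\begin{lemma}\label{lem:polygon}
If $S$ is bad, there are $m\ge2$, $\kappa>0$, vectors $q_1,\dots,q_m\in\R^d$ and numbers $h_1,\dots,h_m$, with $|q_j|,|h_j|\le1/2$, such that, with indices modulo $m$,
\[
h_{j+1}-h_j-(Sq_j)\cdot(q_{j+1}-q_j)=\kappa\qquad\text{for all }j.
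\]
\end{lemma}
\begin{proof}
We first find points with $\Sigma=\sum_j(Sq_j)\cdot(q_{j+1}-q_j)<0$. If $q\cdot Sq>0$ for some $q$, take $q_1=0$ and $q_2=q$. If $S_{ik}\ne S_{ki}$, the integral of $(Sq)\cdot dq$ around the unit circle in the $(i,k)$ plane is $\pm\pi(S_{ik}-S_{ki})$. Orient the circle to make it negative, and take a fine Riemann sum.

Put $\kappa=-\Sigma/m$ and define the $h_j$ recursively. The recursion closes up by the choice of $\kappa$. Finally, multiply the $q_j$ by a small $\lambda>0$, and the $h_j$ and $\kappa$ by $\lambda^2$.
\end{proof}

\begin{lemma}\label{lem:ae}
Let $f$ be continuous on $\Omega$, and let $\Omega$ be a countable union of consistent sets. Then the set of budgets in $\Omega$ at which $f$ is differentiable and $S$ is bad has measure zero.
\end{lemma}
\begin{proof}
This set is Borel. Suppose it has positive measure. Then its intersection $K$ with the closure of one consistent set $E$ has positive measure. We show that $K$ contains a strict cycle. Since slacks are continuous, this cycle can be perturbed into $E$, which is a contradiction.

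Let $z_0\in K$ be a Lebesgue density point of $K$, and apply Lemma~\ref{lem:polygon} to $S=S(z_0)$. Let $U_\delta$ be the ball of radius $\delta$ around $z_0$, and let $\phi(z)=f(z_0)+Df(z_0)(z-z_0)$. For $z=(p,w)\in U_\delta$, define
\[
b_j(z)=\bigl(p+\delta q_j,\ w+\delta\,\phi(z)\cdot q_j+\delta^2h_j\bigr).
\]
These budgets lie in $U_{C\delta}$, for a constant $C$ independent of small $\delta$. By differentiability at $z_0$, uniformly for $z\in U_\delta$,
\[
f(b_j(z))=\phi(b_j(z))+o(\delta)=\phi(z)+\delta Sq_j+o(\delta).
\]
The terms of order $\delta$ cancel in the slack, leaving
\[
s(b_j(z),b_{j+1}(z))=\delta^2\bigl[h_{j+1}-h_j-(Sq_j)\cdot(q_{j+1}-q_j)+o(1)\bigr]=\delta^2(\kappa+o(1)).
\]
Thus, for small $\delta$, every $z\in U_\delta$ yields a strict cycle.

Each map $z\mapsto b_j(z)$ is affine with determinant $1+O(\delta)$. So the set of $z\in U_\delta$ with $b_j(z)\notin K$ has measure at most $2|U_{C\delta}\setminus K|$, which is $o(|U_\delta|)$ by the choice of $z_0$. As $m$ is fixed, for small $\delta$ there is $z\in U_\delta$ with $b_j(z)\in K$ for all $j$.
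\end{proof}

The next lemma relies on three published results. Let $G:U\to\R^L$ be continuous on an open convex set $U\subset\R^L$, and \emph{monotone}, meaning that $(G(z')-G(z))\cdot(z'-z)\ge0$ for all $z,z'\in U$.\footnote{The first two results are often stated for maximal monotone correspondences. Such a $G$ has a maximal monotone extension, which agrees with $G$ on $U$ by continuity.}
\begin{enumerate}[label=(F\arabic*)]
\item $G$ is differentiable almost everywhere \citep{Mignot,AA}.
\item $G$ has locally bounded variation; that is, its distributional derivative $DG$ is a matrix of Radon measures \citep{AA}. The density of the absolutely continuous part of $DG$ is the pointwise Jacobian \citep[Theorem~3.83]{AFP}.
\item For any map of locally bounded variation, the density of the singular part $D^sG$ with respect to its total variation $|D^sG|$ is a matrix of rank one, $|D^sG|$-almost everywhere \citep{Alberti}.
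\end{enumerate}

\begin{lemma}\label{lem:singular}
Let $x$ be regular on $\Omega$, and let all compensated paths in $\Omega$ be concave. Then $f$ is differentiable almost everywhere in $\Omega$. Moreover, the distribution $\partial_jf_i-\partial_if_j$ is the locally integrable function obtained from the pointwise derivatives.
\end{lemma}
\begin{proof}
The claims are local. Fix a budget in $\Omega$ and a neighborhood of it on which $|f|\le M$ and $f$ is $\Lambda$-Lipschitz in income. Let $U$ be a ball around this budget, small enough that the paths used below stay in that neighborhood.

Take $b,b'\in U$ and put $v=p'-p$. The compensated path from $b$ to prices $p'$ ends at an income $w''$ with $|w''-w|\le M|v|$. By concavity, $v\cdot f(p',w'')\le v\cdot f(b)$. Therefore
\[
v\cdot(f(b')-f(b))\le\Lambda|v|\,|w'-w''|\le C|b'-b|^2,\qquad C=\Lambda(M+1).
\]
This says that $G(b)=Cb-(f(b),0)$ is monotone on $U$. By (F1), $f$ is differentiable almost everywhere.

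For each $\xi\in\R^L$, monotonicity makes $\xi\cdot(DG)\xi$ a non-negative measure, so its singular part is non-negative too. Let $H$ be the density in (F3). Using a countable dense set of vectors $\xi$, we see that $|D^sG|$-almost everywhere $\xi\cdot H\xi\ge0$ for all $\xi$. By (F3), $H=yy'^{\top}$ for non-zero vectors $y,y'$. The inequality $(y\cdot\xi)(y'\cdot\xi)\ge0$ for all $\xi$ forces $y$ and $y'$ to be parallel. Hence $H$ is symmetric, and the antisymmetric part of $DG$ is absolutely continuous. The second claim now follows from (F2).
\end{proof}

\begin{lemma}\label{lem:integrate}
Under the assumptions of Lemma~\ref{lem:singular}, suppose also that $S$ is symmetric almost everywhere in $\Omega$. Let $P$ be an open convex set of prices and let $p_0\in P$. Suppose that, for every $p\in P$, the compensated path from $(p_0,u)$ to prices $p$ exists in $\Omega$, and denote its final income by $e_u(p)$. Then $e_u$ is $C^1$ and concave on $P$, and
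\begin{equation}\label{eq:shephard}
\nabla e_u(p)=f(p,e_u(p)).
\end{equation}
\end{lemma}
\begin{proof}
Let $a=\partial_wf$. By regularity, $a$ is locally essentially bounded and is also the distributional derivative of $f$ in $w$. Symmetry and Lemma~\ref{lem:singular} give, in the sense of distributions,
\[
\partial_jf_i-\partial_if_j=f_ia_j-f_ja_i .
\]
Let a superscript $\eps$ denote convolution with a standard mollifier of radius $\eps$. Then
\begin{align*}
R_{ij}^\eps&:=(\partial_jf_i^\eps+f_j^\eps a_i^\eps)-(\partial_if_j^\eps+f_i^\eps a_j^\eps)\\
&\phantom{:}=\bigl[f_j^\eps a_i^\eps-(f_ja_i)^\eps\bigr]-\bigl[f_i^\eps a_j^\eps-(f_ia_j)^\eps\bigr].
\end{align*}
Each bracket is at most the local bound on $|a|$ times the oscillation of $f$ on a ball of radius $\eps$. So $R^\eps\to0$ uniformly on compact subsets of $\Omega$.

Let $p$ range over a closed ball in $P$, and write $v=p-p_0$. The compensated paths from $(p_0,u)$ depend continuously on $p$, so they stay in a compact subset of $\Omega$. Let $W^\eps(t,p)$ solve
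\[
\partial_tW^\eps=v\cdot f^\eps(p_0+tv,W^\eps),\qquad W^\eps(0,p)=u.
\]
By Gronwall's inequality, for small $\eps$ these solutions exist on $[0,1]$ and converge uniformly to the incomes along the original paths. They are smooth in $(t,p)$. Define
\[
Y_j(t)=\frac{\partial W^\eps}{\partial p_j}(t,p)-t\,f_j^\eps(p_0+tv,W^\eps(t,p)).
\]
Then $Y_j(0)=0$, and differentiation gives
\[
Y_j'=(v\cdot a^\eps)\,Y_j+t\sum_iv_iR^\eps_{ij}.
\]
Since $a^\eps$ is uniformly bounded and $R^\eps\to0$, we get $Y_j(1)\to0$ uniformly in $p$. Thus $W^\eps(1,\cdot)\to e_u$ and $\nabla_pW^\eps(1,\cdot)\to f(\cdot,e_u(\cdot))$ uniformly. This proves that $e_u$ is $C^1$ and satisfies~\eqref{eq:shephard}. Consequently, the graph of $e_u$ over any segment in $P$ is a compensated path, and $e_u$ is concave.
\end{proof}

The last lemma is classical. We prove it in the form that we need.

\begin{lemma}\label{lem:envelope}
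Let $P$ be an open convex set of prices. Let $(e_u)$ be a family of concave $C^1$ functions on $P$ that satisfy~\eqref{eq:shephard} and are strictly increasing in $u$. On the union $N$ of their graphs, define $V$ by $w=e_{V(p,w)}(p)$. Let $b,b'\in N$.
\begin{enumerate}[label=(\roman*)]
\item If $s(b,b')\ge0$ and $x(b)\ne x(b')$, then $V(b')>V(b)$. Hence $N$ contains no cycle.
\item Suppose that $V(b')>V(b)$, and that $x$ is regular on an open set $\Omega$ containing the graph of $e_{V(b)}$ over the segment from $p$ to $p'$. Then there is a chain $b=b_0,b_1,\dots,b_n=b'$ with $s(b_k,b_{k+1})>0$ for all $k$ and $b_1,\dots,b_{n-1}\in\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u=V(b)$ and $v=p'-p$.

(i) We have $w'\ge e_u(p)+v\cdot\nabla e_u(p)\ge e_u(p')$, so $V(b')\ge u$. If $V(b')=u$, both inequalities are equalities. The tangent plane to $e_u$ at $p$ then also supports $e_u$ at $p'$, so $f(b')=f(b)$. Together with $s(b,b')=0$, this gives $x(b')=x(b)$.

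(ii) Let $b_k=(p+kv/n,w_k)$, where $w_0=w$ and
\[
w_{k+1}=w_k+\frac{v\cdot f(b_k)}{n}+\frac1{n^2}.
\]
Each slack equals $1/n^2$. As $n\to\infty$, these perturbed Euler polygons converge uniformly to the unique compensated path from $b$, which lies on the graph of $e_u$. So for large $n$ they lie in $\Omega$ and $w_n<w'$, because $e_u(p')<w'$. Replacing $b_n$ by $b'$ increases the last slack.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(3)\Rightarrow(4)\Rightarrow(1)\Rightarrow(2)$ follow from Section~\ref{sec:model}. Assume (2).

A consistent set contains at most one of the budgets produced by Lemma~\ref{lem:clique}. Therefore all compensated paths are concave. By Lemma~\ref{lem:singular}, $f$ is differentiable almost everywhere. By Lemma~\ref{lem:ae}, $S$ is symmetric almost everywhere.

Fix $p_0$ and apply Lemma~\ref{lem:integrate} with $\Omega=\B$, $P=\R^d_{++}$ and every $u>0$. By uniqueness of compensated paths, $e_u(p)$ is strictly increasing in $u$. Every budget lies on one of the graphs, as we see by running its compensated path back to $p_0$. This also shows that $V$ is continuous. Lemma~\ref{lem:envelope}(i), with $N=\B$, gives SARP.
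\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
Work in an open box on which the owners' functions $f^i$ are all $\Lambda$-Lipschitz in income, and fix $(p,w)$ in it. If $f^i(p,w)\ne f(p,w)$, then by continuity $i$ owns no budget near $(p,w)$. There are finitely many owners. So for $w'$ near $w$, the owner $i$ of $(p,w')$ satisfies $f^i(p,w)=f(p,w)$, and hence $|f(p,w')-f(p,w)|\le\Lambda|w'-w|$. A function with this property at every point of an interval is $\Lambda$-Lipschitz on it. Thus $x$ is regular, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Fix an integer $n\ge2$ with $n/(n+1)\ge\nu$.

\smallskip\noindent\emph{Step 1: two increasing functions.} Let $K_1\subset\R$ be the union of the integer translates of the Cantor set. Let $\Gamma$ be the Cantor function, extended by $\Gamma(\tau+1)=\Gamma(\tau)+1$. Put $\varphi(\tau)=\tau+\Gamma(\tau)$ and $K_2=\varphi(K_1)$. Define
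\[
\zeta_i(\tau)=\int_0^\tau\dist(\tau',K_i)^n\,d\tau',\qquad i=1,2.
\]
Each $K_i$ is closed, periodic and nowhere dense. So $\zeta_i$ is an increasing bijection of $\R$, and $\zeta_i'$ is bounded and Lipschitz.

The homeomorphism $\varphi$ maps each gap of $K_1$ onto a gap of $K_2$ by a translation, and the integrand vanishes on $K_i$. Hence
\begin{equation}\label{eq:match}
\zeta_2(\varphi(\tau))=\zeta_1(\tau),\qquad\zeta_2'(\varphi(\tau))=\zeta_1'(\tau).
\end{equation}
In particular, $\zeta_1(0)=\zeta_2(0)=0$ and $\zeta_1(1)=\zeta_2(2)$.

\smallskip\noindent\emph{Step 2: the owners.} Write $r=\log p_1$, $\sigma=\log p_2$ and $\chi(\sigma)=\sigma^{2n}/(1+\sigma^{2n})$. For $u\in\R$ and a small constant $\eps>0$, set
\[
Z^i=\zeta_i(r+u)+\chi(\sigma)\arctan(r+u),\qquad e^i_u(p)=\exp\Bigl(\frac{r+\sigma}3+\eps Z^i\Bigr).
\]
For fixed prices, $u\mapsto e_u^i(p)$ is an increasing bijection from $\R$ onto $\R_{++}$. Its inverse $V^i(p,w)$ is continuous. Define $f^i(b)=\nabla e^i_u(p)$ at $u=V^i(b)$. The budget shares of the first two goods are then
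\begin{equation}\label{eq:shares}
\frac13+\eps\Bigl[\zeta_i'(\tau)+\frac{\chi(\sigma)}{1+\tau^2}\Bigr]\quad\text{and}\quad\frac13+\eps\,\chi'(\sigma)\arctan\tau,\qquad\text{where }\tau=r+u.
\end{equation}
The gradient of $Z^i$ in $(r,\sigma)$ is bounded and Lipschitz, uniformly in $u$. So for small $\eps$ all three shares are positive, and $f^i$ defines a continuous demand $x^i$.

Moreover, $\nabla e^i_u$ is locally Lipschitz. For almost every $p$, the matrix with entries $p_jp_k\,\partial_j\partial_ke_u^i/e_u^i$ equals
\[
\frac19\begin{pmatrix}-2&1\\1&-2\end{pmatrix}+O(\eps),
\]
uniformly in $p$ and $u$. Thus all $e_u^i$ are concave for small $\eps$. By Lemma~\ref{lem:envelope}(i), $x^i$ satisfies SARP, so it is the demand of an order.

\smallskip\noindent\emph{Step 3: continuity.} Let $x=x^1$ where $\sigma\ge0$ and $x=x^2$ where $\sigma<0$. Consider a budget with $\sigma=0$. There $\chi=\chi'=0$, and the two owners' values of $\tau$ satisfy $\zeta_1(\tau_1)=\zeta_2(\tau_2)$. By~\eqref{eq:match}, $\tau_2=\varphi(\tau_1)$ and $\zeta_1'(\tau_1)=\zeta_2'(\tau_2)$. So the shares~\eqref{eq:shares} coincide, and $x$ is continuous.

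\smallskip\noindent\emph{Step 4: income effects.} Fix prices and an owner, and let $\Delta$ denote the change when $\tau$ increases. We have $\Delta\log w=\eps\,\Delta Z$, where $\Delta Z=\Delta\zeta+\chi\,\Delta\arctan$ is a sum of two non-negative terms. We bound the three variable terms in~\eqref{eq:shares}.

The function $D=\dist(\cdot,K_i)$ is $1$-Lipschitz, so $(n+1)\Delta\zeta\ge|\Delta(D^{n+1})|$. By subadditivity of $t\mapsto t^{n/(n+1)}$,
\[
|\Delta\zeta'|=|\Delta(D^n)|\le\bigl((n+1)\Delta Z\bigr)^{n/(n+1)}.
\]
The derivative of $(1+\tau^2)^{-1}$ is at most $(1+\tau^2)^{-1}$ in absolute value, so
\[
\chi\,|\Delta(1+\tau^2)^{-1}|\le\chi\,\Delta\arctan\le\Delta Z.
\]
Finally, $|\chi'|\le2n\chi^{1-1/(2n)}$ and $\Delta\arctan\le\pi$, so
\[
|\chi'|\,\Delta\arctan\le2n\pi\,(\Delta Z)^{1-1/(2n)}.
\]
Hence $x$ is locally H\"older in income with exponent $n/(n+1)$, and so with exponent $\nu$. Where $\sigma\ne0$, we locally have $\Delta\tau\le C\Delta Z$, and the shares are Lipschitz in $\tau$. So $x$ is regular on each of the open sets $\{\sigma>0\}$ and $\{\sigma<0\}$.

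\smallskip\noindent\emph{Step 5: a strict cycle.} Let $b$ be the budget with $r=\sigma=0$ and $Z=0$. Let $b'$ be the budget with $r=3/2$, $\sigma=0$ and $Z=\zeta_1(1)=\zeta_2(2)$. Then
\[
V^1(b)=V^2(b)=0,\qquad V^1(b')=-\tfrac12,\qquad V^2(b')=\tfrac12 .
\]
Raise income at $b$ slightly, and then lower $p_2$ by much less. This gives a budget $\tilde b$ with $\sigma<0$ and $s(b,\tilde b)>0$. Similarly, lowering income at $b'$ and then lowering $p_2$ gives $\tilde b'$ with $\sigma<0$ and $s(\tilde b',b')>0$. If the changes are small, $V^2(\tilde b')>V^2(\tilde b)$. Lemma~\ref{lem:envelope}(ii), applied on $\{\sigma<0\}$, joins $\tilde b$ to $\tilde b'$ by a chain with positive slacks.

Since $V^1(b)>V^1(b')$, the same argument on $\{\sigma>0\}$ gives a chain with positive slacks from $b'$ to $b$. The two chains form a strict cycle. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}

Suppose first that $S$ is nowhere bad. Then $e''=v\cdot Sv\le0$ along every compensated path. Lemmas~\ref{lem:integrate} and~\ref{lem:envelope} give SARP, as in the proof of Theorem~\ref{thm:main}. So there is a budget $z_0$ at which $S=S(z_0)$ is bad. Let $U$ be a ball around it, and take $m,\kappa,q_j,h_j$ from Lemma~\ref{lem:polygon}. We construct a cycle of boxes, a smaller cycle of boxes inside each of them, and so on.

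\smallskip\noindent\emph{Step 1: boxes.} For $z=(p,w)$ and $0<\delta\le1$, let
\[
\Bx(z,\delta)=\{b':|p'-p|\le\delta,\ |s(z,b')|\le\delta^2\}.
\]
There is a constant $C\ge1$ such that, for $z$ near $z_0$ and small $\delta$, this box lies within distance $C\delta$ of $z$ and contains the closed ball of radius $\delta^2/C$ around $z$.

Let $\theta\in(0,1)$ be small. Choose $\delta_0\le\theta$ so that the ball of radius $3C\delta_0$ around $z_0$ lies in $U$, and so that $f$ and $Df$ differ from their values at $z_0$ by at most $\theta$ on that ball. For $z\in\Bx(z_0,\delta_0)$ and $\delta\le\delta_0$, the \emph{children} of $\Bx(z,\delta)$ are the $m$ boxes $\Bx(z_j,\theta\delta)$, where
\[
z_j=\bigl(p+\delta q_j,\ w+\delta f(z)\cdot q_j+\delta^2h_j\bigr).
\]
The constants in the $O(\cdot)$ terms below do not depend on $\theta$, $\delta$ or $z$.

\smallskip\noindent\emph{Step 2: the children form a cycle.} Write $p_b$ for the prices at $b$. The definition of slack gives the identity
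\begin{equation}\label{eq:cocycle}
s(z,b')=s(z,b)+s(b,b')+(f(b)-f(z))\cdot(p_{b'}-p_b).
\end{equation}
Let $b$ lie in the $j$th child. Applying~\eqref{eq:cocycle} to the triple $z,z_j,b$, and using $f(z_j)-f(z)=O(\delta)$, we get
\[
p_b-p=\delta(q_j+O(\theta)),\qquad s(z,b)=\delta^2(h_j+O(\theta)).
\]
For small $\theta$, it follows that every child is contained in its parent. It also follows that $b-z=\delta(q_j,f(z_0)\cdot q_j)+O(\theta\delta)$, and hence
\[
f(b)-f(z)=\delta(Sq_j+O(\theta)).
\]
If $b'$ lies in child $j+1$, then~\eqref{eq:cocycle} and Lemma~\ref{lem:polygon} yield $s(b,b')=\delta^2(\kappa+O(\theta))$.

Replacing $x(b)$ by an observed bundle $y$ with $|y-x(b)|\le\theta\delta$ changes this slack by at most $\theta\delta\,|p_{b'}-p_b|\le2\theta\delta^2$. We now fix $\theta$ small enough that the slack remains positive. Then any $m$ observations with errors at most $\theta\delta$, one in each child, form a strict cycle.

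\smallskip\noindent\emph{Step 3: counting.} Starting from $\Bx(z_0,\delta_0)$, take children $k$ times, where $k$ is the largest integer with $\eps\le(\theta^k\delta_0)^2/C$. This gives a tree with $m^k$ leaves. An $\eps$-close dataset has an observation in each leaf box with error at most $\eps\le\theta^k\delta_0$. Attach one such observation to each leaf.

Consider a group of observations without strict cycles. By Step~2, every internal node has a child below which no leaf is attached to this group. By induction on the depth, the group is attached to at most $(m-1)^k$ leaves. So at least $(m/(m-1))^k$ groups are needed. Since $k=\log(1/\eps)/(2\log(1/\theta))+O(1)$, the theorem holds for any
\[
0<\gamma<\frac{\log(m/(m-1))}{2\log(1/\theta)}.\tag*{\qed}
\]

\subsection{Proofs for Section~\ref{sec:ident}}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
(1) Lemma~\ref{lem:envelope}(ii) gives a chain with positive slacks from $b$ to $b'$. The order ranks each bundle in the chain above the preceding one, and transitivity gives the claim.

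(2) Choose the neighborhood $N$ so small that, for all $b,b'\in N$, the compensated path from $b$ to the prices of $b'$ stays in $\Omega$. If $b,b'\in N\cap E$ and $V(b')>V(b)$, Lemma~\ref{lem:envelope}(ii) gives a chain with positive slacks whose intermediate budgets lie in $\Omega$. Since $E$ is dense in $\Omega$ and slacks are continuous, we can move these budgets into $E$. Then argue as in~(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The set $\Omega$ is a countable union of consistent sets. By Lemmas~\ref{lem:clique}, \ref{lem:singular} and~\ref{lem:ae}, all compensated paths in $\Omega$ are concave and $S$ is symmetric almost everywhere in $\Omega$.

Fix $(p_0,w_0)\in\Omega$. Choose an open ball $P$ around $p_0$ and an open interval $J$ around $w_0$, so small that the compensated path from $(p_0,u)$ to prices $p$ exists in $\Omega$ for all $u\in J$ and $p\in P$. Lemma~\ref{lem:integrate} provides the functions $e_u$ for $u\in J$. The map $(u,p)\mapsto e_u(p)$ is continuous and strictly increasing in $u$, so the union of the graphs is a neighborhood of $(p_0,w_0)$. By Lemma~\ref{lem:envelope}(i), it contains no cycle.
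\end{proof}

The remark after Proposition~\ref{prop:local} follows because the proof of Corollary~\ref{cor:normal} establishes regularity on any open set where $x$ is continuous.

\end{document}
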